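# A short proof of the density properties of Markov-type surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrist proved that every surface $x^2+y^2+z^2+Exyz=Ax+By+Cz+D$ with $E\neq0$, smooth or singular, has the Hamiltonian and the symplectic density property. We deduce both results from two observations. A single Poisson bracket $\{x^a,y^b\}$ has leading monomial $x^ay^b$. The period of a closed 1-form along the conics $z=\text{const}$ equals its own negative. No classification or local study of the singularities is needed.

## 1. The theorem

Fix $A,B,C,D,E\in\mathbb C$ with $E\ne0$, and put
$$P=x^2+y^2+z^2+Exyz-Ax-By-Cz-D,\qquad M=\{P=0\}\subset\mathbb C^3 .$$
The regular part $M_{\rm reg}$ carries the symplectic form
$$\omega=\frac{dx\wedge dy}{P_z}=\frac{dy\wedge dz}{P_x}=\frac{dz\wedge dx}{P_y}.$$

We use the definitions of [A, §3]. A holomorphic vector field $V$ is *symplectic* if $i_V\omega$ is closed on $M_{\rm reg}$, and *Hamiltonian* if $i_V\omega$ is exact there. It is *complete* if its flow exists for all complex times. Consider the Lie algebra of symplectic fields on $M$ that vanish on $M_{\rm sing}$. The surface has the *symplectic density property* if the complete fields in this algebra generate a Lie subalgebra that is dense for locally uniform convergence. The *Hamiltonian density property* is defined in the same way with Hamiltonian fields.

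For an entire function $f$ on $\mathbb C^3$, let $X_f=\nabla P\times\nabla f$. This field is tangent to $M$ and vanishes on $M_{\rm sing}$. Put
$$\mathcal G=\{X_{x^a},\,X_{y^a},\,X_{z^a}: a\ge1\}.$$

**Theorem.**

* **(a)** The fields in $\mathcal G$ are complete and Hamiltonian.
* **(b)** For every polynomial $f$, the field $X_f|_M$ is a linear combination of fields $Y$ and $[Y,Y']$ with $Y,Y'\in\mathcal G$.
* **(c)** Every symplectic vector field on $M_{\rm reg}$ is the restriction of $X_h$ for some entire function $h$ on $\mathbb C^3$.

*Consequently $M$ has the Hamiltonian and the symplectic density property, and in both cases $\mathcal G$ generates a dense Lie subalgebra.*

### Previous work

The two density properties, with these generators, are due to Andrist [A, Theorems 1.1 and 1.2]. His is the only proof I know of. Analogous complete fields on the surfaces $p(x)+q(y)+xyz=1$ were used earlier by Kaliman and Kutzschebauch [KK].

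For the Hamiltonian property, Andrist produces all monomials by iterated brackets, using three lemmas with two inductions and several eliminations [A, Lemmas 5.1–5.3]. To show that symplectic fields are Hamiltonian, he uses:

* the classification of the singularities of $M$, and a computation of the germs of vector fields at $A_k$ and $D_k$ points [A, §4];
* Reiffen's Poincaré lemma for singular spaces, and a sheaf-theoretic de Rham argument;
* the theorem of Cantat and Loray [CL] that $M$ is simply connected.

The local computation could be replaced by the Poincaré lemma for reflexive 1-forms on klt spaces [GKP, Theorem 5.4]. That route would still need the type of the singularities and the result of [CL].

### What is new

The contribution is the proof. Lemma 1 replaces the bracket computations by a comparison of leading terms. It also gives the sharper statement (b), in which no iterated brackets occur. Lemma 2 replaces all three items in the list above by one period argument on $M_{\rm reg}$, which treats all values of the parameters at once.

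No result of [A], [CL] or [GKP] is used. Besides elementary topology, we need two textbook facts (see [GR]), which are also implicit in [A].

* **(F1)** A hypersurface in $\mathbb C^3$ with isolated singularities is normal, so holomorphic functions on its regular part extend holomorphically to the whole hypersurface.
* **(F2)** A holomorphic function on a closed analytic subset of $\mathbb C^n$ extends to an entire function.

Remark 1 shows that here both can be replaced by Hartogs' theorem in $\mathbb C^2$.

## 2. One bracket suffices

Put $\{f,g\}=X_f(g)=\det(\nabla P,\nabla f,\nabla g)$, so that
$$\{x,y\}=P_z,\qquad \{y,z\}=P_x,\qquad \{z,x\}=P_y.$$
We have the usual identities
$$i_{X_f}\omega=-df\ \text{ on }M_{\rm reg},\qquad [X_f,X_g]=X_{\{f,g\}}\ \text{ on }M. \tag{1}$$
The first is immediate for $f=x,y,z$, and follows in general from $X_f=f_xX_x+f_yX_y+f_zX_z$. It gives $\mathcal L_{X_f}\omega=0$. Hence $i_{[X_f,X_g]}\omega=\mathcal L_{X_f}(-dg)=-d\{f,g\}$, which proves the second.

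**Lemma 1.** *Let $W$ be the linear span of the multiples of $P$ and of the polynomials*
$$1,\quad x^a,\ y^a,\ z^a,\quad \{x^a,y^b\},\ \{y^a,z^b\},\ \{z^a,x^b\}\qquad(a,b\ge1).$$
*Then $W=\mathbb C[x,y,z]$.*

*Proof.* Monomials in at most one variable lie in $W$. For $a,b,c\geq1$, the space $W$ contains
$$
\begin{aligned}
\{x^a,y^b\}=ab\,x^{a-1}y^{b-1}(Exy+2z-C)&=abE\,x^ay^b+\text{terms of lower degree},\\
x^{a-1}y^{b-1}z^{c-1}P&=E\,x^ay^bz^c+\text{terms of lower degree},
\end{aligned}
$$
and the analogues of the first line for $y^az^b$ and $z^ax^b$. Since $E\neq0$, induction on the total degree shows that $W$ contains every monomial. ∎

## 3. Closed forms on the regular part are exact

We use the classical description of the sections $z=\text{const}$ as hyperbolas. Treating loops in the fibre and loops in the base separately is a standard device; compare [N, Lemma 1.5].

**Lemma 2.** *The set $M_{\rm sing}$ is finite, and every closed holomorphic 1-form $\alpha$ on $M_{\rm reg}$ is exact.*

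*Proof.* **The conics.** For $s\ne0,\pm1$ put
$$a_s=\frac{As-B}{s-1/s},\qquad u_s=x+sy-a_s .$$
Then $(u_s,u_{1/s})$ are affine coordinates on the $(x,y)$-plane, and
$$a_s+a_{1/s}=A,\qquad a_s/s+s\,a_{1/s}=B.$$
So whenever $Ez=s+1/s$, expanding the product gives
$$P=u_s\,u_{1/s}-r(z),\qquad r(z)=\frac{ABEz-A^2-B^2}{E^2z^2-4}-z^2+Cz+D, \tag{2}$$
where the fraction is $a_sa_{1/s}$. The rational function $r$ has a pole at infinity, so it is not identically zero. Let $\Sigma$ be the finite set consisting of $\pm2/E$ and the zeros of $r$, and let
$$U=M\cap\{z\notin\Sigma\}.$$

By (2), $dP\neq0$ on $U$. Thus $z$ takes only finitely many values on the set $\{P=0,\ dP=0\}$. By symmetry so do $x$ and $y$. Hence $M_{\rm sing}$ is finite.

Over any disc in $\mathbb C\setminus\Sigma$ we can choose $s$ as a holomorphic function of $z$. By (2), the map $(z,u_s)$ then identifies the part of $U$ over the disc with the product of the disc and $\mathbb C^*$. So $z\colon U\to\mathbb C\setminus\Sigma$ is a fibre bundle with fibre $\mathbb C^*$.

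**Periods along the fibres vanish.** Let $S$ be the set of $s\in\mathbb C^*$ with $(s+1/s)/E\notin\Sigma$. For $s\in S$, let $\gamma_s$ be the loop $u_s=e^{i\theta}$, $0\le\theta\le2\pi$, in the fibre over $z=(s+1/s)/E$. It generates the fundamental group of that fibre and depends continuously on $s$.

The set $S$ has finite complement in $\mathbb C$, so it is path-connected. Therefore $\gamma_s$ and $\gamma_{1/s}$ are freely homotopic in $U$. On the other hand, they lie in the same fibre, and by (2) the loop $\gamma_{1/s}$ is given there by $u_s=r(z)e^{-i\theta}$. So it is also freely homotopic to $\gamma_s$ reversed. Hence
$$\int_{\gamma_s}\alpha=\int_{\gamma_{1/s}}\alpha=-\int_{\gamma_s}\alpha,$$
and this period is zero.

**All periods vanish.** By the exact sequence
$$\pi_1(\mathbb C^*)\to\pi_1(U)\to\pi_1(\mathbb C\setminus\Sigma)\to1$$
of the bundle, the period homomorphism $\pi_1(U)\to\mathbb C$ factors through $\pi_1(\mathbb C\setminus\Sigma)$. So there are constants $\lambda_c$ such that
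$$\int_\delta\alpha=\sum_{c\in\Sigma}\lambda_c\,\operatorname{wind}(z\circ\delta,c)\qquad\text{for every loop }\delta\text{ in }U. \tag{3}$$

Fix $c\in\Sigma$. The set $M\cap\{z=c\}$ is a plane conic, possibly degenerate. It is infinite, so it contains a point $p\in M_{\rm reg}$. It is one-dimensional, so $z$ is not constant on $M$ near $p$. Choose a small holomorphic disc in $M_{\rm reg}$, centred at $p$, on which $z$ is not constant.

If the disc is small enough, its boundary $\delta$ lies in $U$, and $z\circ\delta$ winds $m\ge1$ times around $c$ and around no other point of $\Sigma$. Since $\delta$ bounds a disc in $M_{\rm reg}$, formula (3) gives $0=m\lambda_c$. Thus every $\lambda_c$ is zero.

Finally, $M_{\rm reg}\setminus U$ is a complex curve, of real codimension two, so every loop in $M_{\rm reg}$ can be deformed into $U$. Hence all periods of $\alpha$ on $M_{\rm reg}$ vanish, and $\alpha$ has a holomorphic primitive. ∎

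## 4. Proof of the Theorem

**(a)** The fields are Hamiltonian by (1). For completeness we argue as in [A, §2]. The flow equations of $X_{z^a}$ are
$$\dot z=0,\qquad \dot x=az^{a-1}(2y+Exz-B),\qquad \dot y=-az^{a-1}(2x+Eyz-A).$$
Since $z$ is constant, this is an inhomogeneous linear system in $(x,y)$ with constant coefficients. Its solutions exist for all complex times. The same holds for $X_{x^a}$ and $X_{y^a}$.

**(b)** This follows from Lemma 1 and (1), because $X_1=0$ and $X_{gP}=PX_g$ vanishes on $M$.

**(c)** Let $V$ be symplectic on $M_{\rm reg}$. By Lemma 2, $i_V\omega=-dh$ with $h$ holomorphic on $M_{\rm reg}$. Since $M_{\rm sing}$ is finite, $h$ extends to an entire function on $\mathbb C^3$ by (F1) and (F2). By (1), $V=X_h$ on $M_{\rm reg}$.

**Density.** Let $V$ be a symplectic field on $M$; this includes every Hamiltonian field. By (c) and continuity, $V=X_h$ on $M$ with $h$ entire. In particular, $V$ is Hamiltonian and vanishes on $M_{\rm sing}$.

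The Taylor polynomials $h_n$ of $h$ converge to $h$ locally uniformly, together with their derivatives. So $X_{h_n}\to V$ locally uniformly on all of $M$. By (b), each $X_{h_n}|_M$ lies in the Lie algebra generated by $\mathcal G$. The fields in $\mathcal G$ vanish on $M_{\rm sing}$, and by (a) they are complete and Hamiltonian. This proves both density properties. ∎

## 5. Two remarks

Neither remark is needed for the proof.

**Remark 1 (extending $h$ by hand).** Put $w=P_z=2z+Exy-C$. In the global coordinates $(x,y,w)$ of $\mathbb C^3$ we have $4P=w^2-\Delta(x,y)$ for a polynomial $\Delta$. Split $h\in\mathcal O(M_{\rm reg})$ into its even and odd parts under $w\mapsto-w$:
$$h=h_0(x,y)+w\,h_1(x,y).$$
The functions $h_0,h_1$ are holomorphic where $\Delta\ne0$. Near a point with $\Delta=0$ and $d\Delta\neq0$, choose $t\in\{x,y\}$ so that $(t,\Delta)$ are local coordinates on $\mathbb C^2$. Then $(t,w)$ are local coordinates on $M$, and the power series of $h$ shows that $h_0,h_1$ are holomorphic there too. The remaining points are the finitely many images of $M_{\rm sing}$, and they are removable by Hartogs' theorem. So $h_0+wh_1$ is an entire extension of $h$.

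**Remark 2 (other cubics).** The proofs of (a) and (b) use only that $P=Exyz+Q$ with $E\neq0$ and $\deg Q\le2$. For a Hamiltonian field, the primitive $h$ exists by definition. So the Hamiltonian density property holds for every such cubic for which $\{P=0,\ dP=0\}$ is finite.
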